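# A short proof that stochastic Euler schemes converge to totally dissipative flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavagnari, Savaré and Sodini proved that the explicit Euler scheme of a probability vector field with totally dissipative barycenter converges in the Wasserstein distance on path space. We prove this with one coupling and one application of Gronwall's lemma. The proof removes their approximate solvability hypothesis and gives an explicit error bound. The exponents in the bound are optimal among dimension-free estimates.

## 1. The theorem

Let $H$ be a separable Hilbert space, and fix $T>0$ and $\lambda\in\mathbb R$. Put $\lambda_+=\max\{\lambda,0\}$. For a random vector $\xi$ write $\|\xi\|=(\mathbb E|\xi|^2)^{1/2}$. Let $W_2$ be the quadratic Wasserstein distance on $\mathcal P_2(H)$. Let $W_{2,\infty}$ be the one on $\mathcal P_2(C([0,T];H))$, where paths carry the supremum norm. The following objects are those of [1], written with random variables.

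**Fields.** A *multivalued probability vector field* is a nonempty set $\mathbf F\subset\mathcal P_2(H\times H)$ of laws of position–velocity pairs. Its domain $D(\mathbf F)$ is the set of their first marginals.

For $\Phi\in\mathbf F$, let $\Phi(\cdot\mid x)$ be the conditional law of the velocity given the position $x$, and let $b_\Phi(x)$ be its mean. The *barycenter* $\operatorname{bar}\mathbf F$ consists of the laws of $(Y,b_\Phi(Y))$, where $\Phi\in\mathbf F$ and $Y$ is distributed as the first marginal of $\Phi$.

A field $\mathbf G$ is *totally $\lambda$-dissipative* if
$$
\mathbb E\langle Y-Y',\,U-U'\rangle\le\lambda\|Y-Y'\|^2 \tag{1}
$$
whenever $(Y,U)$ and $(Y',U')$ are defined on one probability space and both have laws in $\mathbf G$. It is *maximal* if no strictly larger field has this property.

**Schemes.** Let $\tau>0$ and $t_n=n\tau$. An *$L$-stable Euler scheme* for $\mathbf F$ starting from $\nu$ is a sequence $\Phi_n\in\mathbf F$, $0\le n<\lceil T/\tau\rceil$, such that:

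- $\int|v|^2\,d\Phi_n\le L^2$;
- the first marginal of $\Phi_0$ is $\nu$;
- the first marginal of $\Phi_{n+1}$ is the image of $\Phi_n$ under $(x,v)\mapsto x+\tau v$.

Its *path law* [1, Definitions 3.2 and 3.4] is the law of the following process. Start from $X_0\sim\nu$. At step $n$, draw $V_n$ from $\Phi_n(\cdot\mid X_{t_n})$, conditionally on the past, and set
$$
X_t=X_{t_n}+(t-t_n)V_n,\qquad t\in[t_n,t_{n+1}]\cap[0,T]. \tag{2}
$$
By induction $(X_{t_n},V_n)\sim\Phi_n$, so $\|V_n\|\le L$. We write $B_n=b_{\Phi_n}(X_{t_n})$. The law of $(X_{t_n},B_n)$ lies in $\operatorname{bar}\mathbf F$.

**Flows.** A process $(Z_t)_{t\in[0,T]}$ with continuous paths has *speed at most $L$* if $\|Z_0\|<\infty$ and $\|Z_t-Z_s\|\le L|t-s|$. It is then a Lipschitz curve in the Hilbert space $L^2(\Omega;H)$. So it has a derivative $\dot Z_t$ for a.e. $t$, with $\|\dot Z_t\|\le L$, and it is the integral of this derivative [5, Appendix].

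We call $Z$ a *$\mathbf G$-flow* if it has finite speed and
$$
\operatorname{law}(Z_t,\dot Z_t)\in\mathbf G\qquad\text{for a.e. }t. \tag{3}
$$
Since $\dot Z_t$ is an $L^2$ limit of difference quotients, this property depends only on the law of $Z$.

For maximal $\mathbf G$ and $\bar\mu\in D(\mathbf G)$, the limit measure $\eta=(\mathrm s_{\bar\mu})_\sharp\bar\mu$ of [1, Section 4] is by definition the law of a $\mathbf G$-flow with $Z_0\sim\bar\mu$. Indeed, following [3], it is the path law of the Lipschitz solution of $\dot Z_t\in\boldsymbol BZ_t$, where $\boldsymbol B=\{(Y,U):\operatorname{law}(Y,U)\in\mathbf G\}$, and this inclusion is (3). We use nothing else about $\eta$. Section 4 also proves its existence and uniqueness in our setting without using [3].

**Theorem A.** *Suppose that $\operatorname{bar}\mathbf F$ is totally $\lambda$-dissipative, and let $\mathbf G$ be any maximal totally $\lambda$-dissipative extension of it. Let $\bar\mu\in D(\mathbf F)$, and let $\eta$ be the law of the $\mathbf G$-flow starting from $\bar\mu$. Let $\eta_h$ be the path laws of $L$-stable Euler schemes for $\mathbf F$, with steps $\tau_h\to0$ and initial laws $\bar\mu_h$ satisfying $W_2(\bar\mu_h,\bar\mu)\to0$. Then*
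$$
W_{2,\infty}(\eta_h,\eta)\to0 .
$$

## 2. Previous work and what is new

Theorem A is the main result of Cavagnari, Savaré and Sodini [1, Theorem 5.9]. They prove it under the additional hypothesis of *approximate solvability*. This requires $\bar\mu$ to be a limit of finitely supported measures in $D(\mathbf F)$ from which uniformly stable schemes exist for all small steps. Their theorem gives no rate. Convergence of the time marginals, with an error estimate, was proved earlier in [2].

The proof in [1] is the only one I know. It combines:

1. convergence of the time marginals to the solution of an evolution variational inequality, from [2], and identification of that solution with the semigroup of $\mathbf G$;
2. a compactness criterion for path laws [1, Appendix A];
3. the fact that the number of atoms cannot increase along the flow, and a uniqueness theorem for sticky particles [1, Appendix B];
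4. a stability estimate between two schemes with the same step [1, Theorem 5.7];
5. a stability estimate between two flows [1, Proposition 4.3].

Items 1–3 settle the case of finitely supported $\bar\mu$. Items 4 and 5 give the general case by approximation.

The observation of this note is that a scheme can be compared directly with the exact flow. Sample the whole flow first, and then run the scheme with fresh randomness. The noise of the scheme is then orthogonal to the current error, and (1) applies at once. This gives the following estimate.

**Theorem B.** *Let $\mathbf G\supset\operatorname{bar}\mathbf F$ be totally $\lambda$-dissipative. Let $\eta_\tau$ be the path law of an $L$-stable Euler scheme for $\mathbf F$ with step $\tau$, starting from $\nu$. Let $\eta$ be the law of a $\mathbf G$-flow of speed at most $L$, starting from $\bar\mu$. With $\delta=W_2(\nu,\bar\mu)$,*
$$
W_{2,\infty}^2(\eta_\tau,\eta)\le\delta^2+4LT\,e^{2\lambda_+T}\sqrt{\delta^2+4L^2T\tau(1+\lambda_+\tau)} . \tag{4}
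$$
*In particular, $W_{2,\infty}(\eta_\tau,\eta)\le C(\lambda,L,T)\,(\delta^{1/2}+\tau^{1/4})$ for $\delta,\tau\le1$.*

What is new is the direct proof, the removal of approximate solvability, the error bound (4), and the optimality of its exponents. For instance, Theorem A now covers fields whose domain contains no finitely supported measure.

The individual tools are standard. The energy estimate is the usual one for monotone operators [5], and removing centered noise by conditioning goes back to Robbins and Monro [6]. The pattern of coupling, Gronwall and interpolation already appears in item 4 above, with the same exponents. Putting the flow in place of one of the two schemes there makes the other four items unnecessary.

Section 3 contains the entire proof of both theorems. Sections 4 and 5 are complements.

## 3. Proof of Theorems A and B

**The coupling.** Take $Z\sim\eta$. Given $Z$, sample $X_0$ so that $(X_0,Z_0)$ is an optimal coupling of $\nu$ and $\bar\mu$. Then run (2), drawing $V_n$ from $\Phi_n(\cdot\mid X_{t_n})$ conditionally on $(Z,X_0,V_0,\dots,V_{n-1})$. These kernels do not involve $Z$, so $X\sim\eta_\tau$ and
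$$
\mathbb E[V_n\mid Z,X_{t_n}]=B_n. \tag{5}
$$
Put $D=X-Z$ and $u(t)=\|D_t\|^2$. Then $u$ is Lipschitz, $u(0)=\delta^2$, and $\|\dot D_t\|\le2L$ for a.e. $t$.

**The error at a fixed time.** For a.e. $t\in(t_n,t_{n+1})\cap[0,T]$,
$$
\begin{aligned}
\tfrac12u'(t)
&=\mathbb E\langle X_{t_n}-Z_t,\,V_n-\dot Z_t\rangle+(t-t_n)\,\mathbb E\langle V_n,\dot D_t\rangle &&\text{by (2)}\\
&\le\mathbb E\langle X_{t_n}-Z_t,\,B_n-\dot Z_t\rangle+2L^2\tau &&\text{by (5)}\\
&\le\lambda\|X_{t_n}-Z_t\|^2+2L^2\tau &&\text{by (1)}\\
&\le2\lambda_+u(t)+2\lambda_+L^2\tau^2+2L^2\tau &&\text{as }\|X_t-X_{t_n}\|\le L\tau .
\end{aligned}
\tag{6}
$$
Inequality (1) applies because $(X_{t_n},B_n)$ and $(Z_t,\dot Z_t)$ both have laws in $\mathbf G$. Gronwall's lemma gives
$$
\sup_{t\le T}\|D_t\|\le e^{2\lambda_+T}\sqrt{\delta^2+4L^2T\tau(1+\lambda_+\tau)} . \tag{7}
$$

**The supremum in time.** Choose a jointly measurable version of $\dot D$. By Fubini's theorem, almost surely $D_t=D_0+\int_0^t\dot D_s\,ds$ for all rational $t$, and hence for all $t$ by continuity. So, almost surely,
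$$
\sup_t|D_t|^2\le|D_0|^2+2\int_0^T|D_s|\,|\dot D_s|\,ds .
$$
Taking expectations and using Cauchy–Schwarz,
$$
\mathbb E\sup_t|D_t|^2\le\|D_0\|^2+4LT\sup_t\|D_t\| . \tag{8}
$$
The left side is at least $W_{2,\infty}^2(\eta_\tau,\eta)$. Thus (7) and (8) prove Theorem B.

For Theorem A, enlarge $L$ so that it also bounds the speed of the flow. Then apply (4) with $\tau=\tau_h\to0$ and $\delta=W_2(\bar\mu_h,\bar\mu)\to0$. ∎

## 4. Uniqueness, strong convergence and existence

The same computation gives the other basic facts about the limit. We use only standard facts about couplings: gluing, existence of optimal couplings, and completeness of $\mathcal P_2$ over a complete separable metric space [4, Sections 5.3 and 7.1].

### Uniqueness

Let $Z,Z'$ be $\mathbf G$-flows of speed at most $L$ on one probability space, and put $d=\|Z_0-Z_0'\|$. By (1),
$$
\frac{d}{dt}\|Z_t-Z'_t\|^2\le2\lambda\|Z_t-Z_t'\|^2\qquad\text{for a.e. }t .
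$$
Gronwall's lemma and (8) give
$$
\mathbb E\sup_t|Z_t-Z_t'|^2\le d^2+4LTe^{\lambda_+T}d . \tag{9}
$$
Two flows with the same initial law can be glued so that $d=0$. Hence the law of a $\mathbf G$-flow is determined by its initial law.

### Strong convergence

We also recover [1, Theorem 5.10], again without approximate solvability.

**Corollary 1.** *In Theorem A, let $X^h\sim\eta_h$ and $Z\sim\eta$ be defined on one probability space, with $X_0^h\to Z_0$ in probability. Then $\mathbb E\sup_t|X^h_t-Z_t|^2\to0$.*

*Proof.* Since also $\|X_0^h\|\to\|Z_0\|$, we have $\|X_0^h-Z_0\|\to0$. By Theorem A and gluing, an extension of the probability space carries processes $Z^h\sim\eta$ with $\mathbb E\sup_t|X^h_t-Z^h_t|^2\to0$. Then $\|Z_0^h-Z_0\|\to0$. Apply (9) to $Z^h$ and $Z$, and use the triangle inequality. ∎

### Existence

The statement of Theorem A takes the existence of $\eta$ from [3]. The next proposition shows that even this input can be dropped.

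**Proposition 2.** *Let $\mathbf F,\mathbf G,\bar\mu,\eta_h$ be as in Theorem A, without assuming that a flow exists. Then $\eta_h$ converges in $W_{2,\infty}$ to the law of a $\mathbf G$-flow of speed at most $L$ starting from $\bar\mu$.*

*Proof.* Take two schemes $X,X'$ with steps $\tau,\tau'$. Couple their initial values optimally and run them with independent randomness. Then (5) holds for each scheme, with the other in the role of $Z$. Hence
$$
\begin{aligned}
\mathbb E\langle X_{n\tau}-X'_{k\tau'},V_n-V_k'\rangle
&=\mathbb E\langle X_{n\tau}-X'_{k\tau'},B_n-B_k'\rangle\\
&\le\lambda\|X_{n\tau}-X'_{k\tau'}\|^2 .
\end{aligned}
$$
For $n=\lfloor t/\tau\rfloor$ and $k=\lfloor t/\tau'\rfloor$, the vector $X_{n\tau}-X'_{k\tau'}$ is within $L(\tau+\tau')$ of $X_t-X_t'$ in $L^2$. So the final bound in (6), and with it (7) and (8), holds for $D=X-X'$ with $\tau+\tau'$ in place of $\tau$.

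Thus $(\eta_h)$ is Cauchy. Let $Z$ have the limit law. Then $Z_0\sim\bar\mu$, and $Z$ has speed at most $L$.

We verify (3) by Minty's monotonicity argument [7]. Fix $t<T$ at which $\dot Z_t$ exists, and let $\Psi_t$ be the law of $(Z_t,\dot Z_t)$. Call two laws in $\mathcal P_2(H\times H)$ *compatible* if (1) holds for every coupling of them.

*Claim. If $\Psi$ is compatible with every element of $\operatorname{bar}\mathbf F$, then it is compatible with $\Psi_t$.*

Realize a given coupling of $\Psi$ and $\Psi_t$ as $((Y,U),(Z_t,\dot Z_t))$. By gluing, realize on the same space processes $X^h\sim\eta_h$ with $\mathbb E\sup_r|X^h_r-Z_r|^2\to0$. Let $(\bar X_r^h,B_r^h)$ denote the pair $(X_{t_n},B_n)$ of the $h$-th scheme, with $n=\lfloor r/\tau_h\rfloor$. By hypothesis,
$$
\mathbb E\langle\bar X^h_r-Y,\,B_r^h-U\rangle\le\lambda\|\bar X_r^h-Y\|^2 .
$$
Let $0<s<T-t$. Uniformly for $r\in[t,t+s]$, we have $\|B^h_r\|\le L$ and $\|\bar X_r^h-Z_t\|\le Ls+o(1)$ as $h\to\infty$. Therefore
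$$
\mathbb E\langle Z_t-Y,\,B_r^h-U\rangle\le\lambda\|Z_t-Y\|^2+Cs+o(1), \tag{10}
$$
with $C$ independent of $r,s,h$.

The variables $V_n-B_n$ are martingale differences of norm at most $L$, so they are orthogonal in $L^2$. Consequently
$$
\Big\|X^h_{t+s}-X^h_t-\int_t^{t+s}B_r^h\,dr\Big\|^2\le L^2s\,\tau_h .
$$
So the average of $B^h_r$ over $[t,t+s]$ converges in $L^2$ to $(Z_{t+s}-Z_t)/s$. Average (10) over $r$, let $h\to\infty$, and then let $s\downarrow0$. This proves the claim.

Every element of $\mathbf G$ satisfies the hypothesis of the claim, so $\Psi_t$ is compatible with all of $\mathbf G$. In particular $\Psi_t$ itself satisfies the hypothesis, so it is compatible with itself. Thus $\mathbf G\cup\{\Psi_t\}$ is totally $\lambda$-dissipative, and maximality gives $\Psi_t\in\mathbf G$. ∎

## 5. The exponents are optimal

Passing from (7) to (4) loses a square root. This loss cannot be avoided in a dimension-free bound.

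**Proposition 3.** *Let $a,b>0$. Suppose that $W_{2,\infty}(\eta_\tau,\eta)\le C(\lambda,L,T)(\delta^a+\tau^b)$ holds throughout the setting of Theorem B, for $\delta,\tau\le1$. Then $a\le\frac12$ and $b\le\frac14$.*

*Proof.* The example is a narrow pulse travelling around a ring of labelled particles.

*The field.* Let $T=1$, let $R=e^{\pi^2/2}$, and let $m$ be a large odd integer. Let $S$ be the cyclic shift $e_j\mapsto e_{j+1}$ of the standard basis $e_1,\dots,e_m$ of $\mathbb R^m$. Its eigenvalues are $e^{i\theta}$, with
$$
\theta\in\Theta=\{2\pi k/m:\ k\in\mathbb Z,\ |k|<m/2\}.
$$
Let $A$ act as multiplication by $im\theta$ on the corresponding eigenvector. Then $A$ is real and skew-symmetric, $|Ay|\le\pi m|y|$, and $e^{A/m}=S$.

Take $H=\mathbb R^m\times\mathbb R$, and call the two components the *label* and the *height*. Let $J$ be uniform on $\{1,\dots,m\}$. For $y\in\mathbb R^m$, let $\Phi^y$ be the joint law of the position $(e_J,y_J)$ and the velocity $(0,(Ay)_J)$. Put
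$$
\mathbf F=\{\Phi^y:\ |y|\le Rm^{-1/2}\}.
$$
Then $\operatorname{bar}\mathbf F=\mathbf F$, and all velocities have $L^2$ norm at most $L=\pi R$.

A coupling of $\Phi^y,\Phi^{y'}\in\mathbf F$ is given by a pair $(J,K)$ of uniform indices. Put
$$
c(j,k)=(y_j-y_k')\big((Ay)_j-(Ay')_k\big).
$$
Then $|c|\le4\pi R^2$, and $\mathbb E\,c(J,J)=0$ by skew-symmetry. Therefore
$$
\mathbb E\,c(J,K)\le8\pi R^2\,\mathbb P(J\ne K)=4\pi R^2\,\mathbb E|e_J-e_K|^2 .
$$
So $\mathbf F$ is totally $\lambda$-dissipative with $\lambda=4\pi R^2$. Neither $\lambda$ nor $L$ depends on $m$.

*The flow.* Put $y(t)=m^{-1/2}e^{tA}e_m$. Then $Z_t=(e_J,y(t)_J)$ is an $\mathbf F$-flow of speed at most $L$. Let $\eta$ be its law. Particle $j$ has height $m^{-1/2}$ at time $j/m$. Paths with different labels are at distance at least $\sqrt2$, so the lower bounds below hold for every coupling.

*The exponent $a$.* The scheme starting from $y=0$ is stationary for every $\tau$. It has $\delta=1/m$ and $W_{2,\infty}(\eta_\tau,\eta)\ge m^{-1/2}$. Letting $\tau\to0$ and then $m\to\infty$ gives $a\le\frac12$.

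*The exponent $b$.* Take $\tau=m^{-2}$ and start from $y(0)$, so that $\delta=0$. The iterates $y^n=(I+\tau A)^ny(0)$ satisfy
$$
|y^n|\le(1+\pi^2/m^2)^{n/2}\,m^{-1/2}\le Rm^{-1/2}\qquad(n\le m^2).
$$
So they define an $L$-stable scheme. By diagonalizing $S$, the height of its $j$-th particle at time $j/m$ is $m^{-1/2}$ times
$$
\frac1m\sum_{\theta\in\Theta}e^{-ij\theta}\Big(1+\frac{i\theta}m\Big)^{jm}
=\frac1m\sum_{\theta\in\Theta}e^{j\theta^2/(2m)}+O(1/m),
$$
uniformly for $1\le j\le m$.

Since $\frac1m\sum_{\theta}\theta^2\to\pi^2/3$, this factor is at least $1+\pi^2/12-o(1)$ for $j\ge m/2$. For large $m$ it therefore exceeds $3/2$. Thus at least half of the particles deviate from their exact paths by at least $\frac12m^{-1/2}$, and
$$
W_{2,\infty}(\eta_\tau,\eta)\ge\frac{m^{-1/2}}{\sqrt8}=\frac{\tau^{1/4}}{\sqrt8}.
$$
Letting $m\to\infty$ gives $b\le\frac14$. ∎

All these examples embed in the single space $H=\ell^2$. They do not rule out better rates for a fixed field or in a fixed finite dimension.

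## References

[1] G. Cavagnari, G. Savaré, G. E. Sodini, *Stochastic Euler schemes and dissipative evolutions in the space of probability measures*, arXiv:2505.20801 (2025).

[2] G. Cavagnari, G. Savaré, G. E. Sodini, *Dissipative probability vector fields and generation of evolution semigroups in Wasserstein spaces*, Probab. Theory Related Fields 185 (2023); arXiv:2108.06729.

[3] G. Cavagnari, G. Savaré, G. E. Sodini, *A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces*, J. Differential Equations 470 (2026), 114395; arXiv:2305.05211.

[4] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[5] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[6] H. Robbins, S. Monro, *A stochastic approximation method*, Ann. Math. Statist. 22 (1951), 400–407.

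[7] G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962), 341–346.
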